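\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbf G}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ps}{\mathsf P}
\newcommand{\Qs}{\mathsf Q}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Bc}{\mathcal B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Packing and equitable coloring thresholds for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs on $n$ vertices \emph{pack} if they can be relabeled so as to share no edge. We find the sharp threshold for packing two independent Erd\H{o}s--R\'enyi graphs or uniform hypergraphs, which Bollob\'as, Janson and Scott had located up to a constant factor. We also give a criterion, in terms of the densest subgraph, for a fixed graph to pack with $\G(n,p)$. It implies that the equitable chromatic threshold of $\G(n,p)$ is asymptotic to its chromatic number when $np\to\infty$ and $p\le 0.99$, as conjectured by Krivelevich and Patk\'os.
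\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about placing two graphs on a common vertex set so that no edge is used twice. Fix $k\ge2$. A $k$-graph on $[n]$ is a set of $k$-element subsets of $[n]$, called edges. A \emph{copy} of a $k$-graph $H$ is its image under a permutation of $[n]$, and $G$ and $H$ \emph{pack} if $G$ is disjoint from some copy of $H$. Let $\G_k(n,p)$ be the random $k$-graph containing each edge independently with probability $p\in(0,1)$, and let $\G(n,p)=\G_2(n,p)$. Throughout we write
\[
\theta=\log\frac1{1-p}\,,
\]
so that $\G_k(n,p)$ avoids $h$ given edges with probability $\ee^{-\theta h}$.

Our first result determines when two independent random $k$-graphs pack.

\begin{thm}\label{thm:random}
Fix $k\ge2$ and $\varepsilon\in(0,1)$. Let $G\sim\G_k(n,p)$ and $H\sim\G_k(n,q)$ be independent, where $q\le p$.
\begin{enumerate}[(i)]
\item If $1-p=n^{-o(1)}$, then
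\[
\Pb[G\text{ and }H\text{ pack}]=
\begin{cases}
1-o(1),& q\theta\le(1-\varepsilon)\,k!\,n^{1-k}\log n\,,\\
o(1),& q\theta\ge(1+\varepsilon)\,k!\,n^{1-k}\log n\,.
\end{cases}
\]
\item Let $k=2$, $1-p=n^{-\alpha+o(1)}$ and $q=\lambda/n$ for fixed $\alpha\in(0,1)$ and $\lambda>0$. Put $\lambda_*=\varrho^{-1}(1/\alpha)$, with $\varrho$ as in Proposition~\ref{prop:AS}. Then $G$ and $H$ pack with probability $1-o(1)$ if $\lambda<\lambda_*$, and with probability $o(1)$ if $\lambda>\lambda_*$.
\end{enumerate}
\end{thm}

In particular, for $p=q$ the threshold is $\sqrt{k!\log n/n^{k-1}}$. Bollob\'as, Janson and Scott \cite{BJS17} found its order of magnitude and left the constant open. Part (ii) follows quickly from known tools, and is included to show how the threshold continues as $p$ approaches $1$.

The proof uses little about the randomness of $H$. The relevant quantity is the density of its densest subgraph,
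\[
m(H)=\max_{\emptyset\ne U\subset[n]}\frac{|H[U]|}{|U|}\,,
\]
where $H[U]$ is the set of edges of $H$ inside $U$.

\begin{thm}\label{thm:fixed}
For every $\varepsilon\in(0,1)$ there is $c>0$ such that the following holds. Fix an integer $j\ge1$. Let $\Delta,m,D\ge1$ depend on $n$, put $d=n/\Delta$, and assume
\begin{equation}\label{eq:growth}
m\to\infty\,,\qquad d\to\infty\,,\qquad \Delta\le m\,d^{o(1)}\,,\qquad \log(n/D)=O(\log d)\,.
\end{equation}
Let $H$ be a graph on $[n]$ with maximal degree at most $\Delta$ and $m(H)\le m$, in which any $j$ distinct vertices have at most $D$ common neighbors. Suppose that
\begin{equation}\label{eq:criterion}
\theta m\le(1-\varepsilon)\log(n/D)\,.
\end{equation}
Then for large $n$, with probability at least $1-n^{-2}-\exp(-d^c)$, some copy of $H$ shares at most $n\exp(-d^c)$ edges with $\G(n,p)$. In particular, if $d\ge(\log n)^{2/c}$, then $\G(n,p)$ and $H$ pack with probability at least $1-2n^{-2}$.
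\end{thm}

Condition \eqref{eq:criterion} is sharp at both ends of the range of $D$.

\begin{corollary}\label{cor:sharp}
For every $\varepsilon\in(0,1)$ there is $C=C(\varepsilon)$ such that the following hold for $G\sim\G(n,p)$ and a deterministic graph $H$ on $[n]$ with maximal degree at most $\Delta\in\mathbb N$.
\begin{enumerate}[(i)]
\item Let $\Delta\to\infty$ and $\Delta\le n/(\log n)^C$. If $\theta\Delta\le(2-\varepsilon)\log(n/\Delta)$, then $G$ and $H$ pack with probability at least $1-2n^{-2}$ for large $n$. If $\theta\Delta\ge(2+\varepsilon)\log(n/\Delta)$ and $H$ contains $K_{\Delta+1}$, they pack with probability $o(1)$.
\item Let $m(H)\to\infty$ and $\Delta\le m(H)n^{o(1)}$. Suppose that, for some fixed $j$, any $j$ distinct vertices have at most $n^{o(1)}$ common neighbors. Then $G$ and $H$ pack with probability $1-o(1)$ if $\theta\, m(H)\le(1-\varepsilon)\log n$, and with probability $o(1)$ if $\theta\, m(H)\ge(1+\varepsilon)\log n$.
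\end{enumerate}
\end{corollary}

Thus, to first order and in this range of $\Delta$, no graph of maximal degree $\Delta$ is harder to pack with a random graph than a single clique.

A proper coloring is \emph{equitable} if the sizes of its color classes differ by at most one. An equitable coloring of $G$ is the same as a packing of $G$ with a union of disjoint cliques of nearly equal sizes. Let $\chi_=(G)$ be the least $r$ for which $G$ has an equitable $r$-coloring. The \emph{equitable chromatic threshold} $\chi^*_=(G)$ is the least $r$ such that $G$ has an equitable $r'$-coloring for every $r'\ge r$. Clearly $\chi\le\chi_=\le\chi^*_=$.

\begin{thm}\label{thm:equitable}
Suppose $np\to\infty$ and $1-p=n^{-o(1)}$, and let $G\sim\G(n,p)$. With probability $1-o(1)$, each of $\chi(G)$, $\chi_=(G)$ and $\chi^*_=(G)$ equals
\[
(1+o(1))\frac{n\theta}{2\log(np)}\,.
\]
\end{thm}

This proves the conjecture of Krivelevich and Patk\'os \cite{KP09} that $\chi^*_==(1+o(1))\chi$ for $C/n<p<0.99$. As is usual for the chromatic number, we read the error term as vanishing when $np\to\infty$; we do not claim that $\chi^*_==\chi$ when $np$ is constant.

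\subsection{Background and related results}

The study of graph packing goes back to Sauer and Spencer \cite{SS78} and to Bollob\'as and Eldridge \cite{BE78}. For random $k$-graphs with densities bounded away from $1$, it was shown in \cite{BJS17} that a packing typically exists when $pq\le c\,n^{1-k}\log n$ for a small constant $c$. For graphs, the same paper allows one of the two to be fixed, with maximal degree at most $n^{1-\Omega(1)}$. Theorem~\ref{thm:random} and Corollary~\ref{cor:sharp}(i) supply the optimal constants in these two statements. The extreme sizes of the intersection of two random graphs are studied in \cite{MNS15,DGH25}.

Packing $H$ with $\G(n,p)$ amounts to embedding $H$ in $\G(n,1-p)$, so the closest general result is Riordan's theorem on spanning subgraphs \cite{Riordan00}; see \cite{PP16} for hypergraphs. Apart from side conditions, it requires $\theta\gamma\le\log(n/\Delta^4)-\omega(1)$, where $\gamma=\max_{|U|\ge3}|H[U]|/(|U|-2)$. This gives the right constant when $\Delta=n^{o(1)}$, loses a constant factor for polynomial $\Delta$, and says nothing once $\Delta\ge n^{1/4}$. The case $p=q$ of Theorem~\ref{thm:random} has $\Delta$ of order $\sqrt{n\log n}$. The expectation threshold theorems \cite{FKNP21,PP24} lose a multiplicative factor in the density of the host graph, so they give no information directly when that density is close to $1$.

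The asymptotic value of $\chi(\G(n,p))$ is due to Bollob\'as \cite{Bollobas88} and {\L}uczak \cite{Luczak91}. For $p<0.99$, Krivelevich and Patk\'os \cite{KP09} proved that $\chi_==(1+o(1))\chi$ when $p\ge n^{-1/5+\varepsilon}$. They bounded $\chi_=$ by $(2+o(1))\chi$ for $p\ge C/n$, and $\chi^*_=$ by $(2+o(1))\chi$ for $p\ge n^{-1+\varepsilon}$. For dense random graphs, Heckel \cite{Heckel20} obtained much finer information on $\chi_=$ along a subsequence. We are not aware of earlier work removing the factor $2$ in the sparse range.

\subsection{Connection to previous works}

Our starting point is the work of Ding and Du \cite{DD23a,DD23b} on the hidden matching between two correlated random graphs, which builds on that of Wu, Xu and Yu \cite{WXY23}. There, prescribing the image of a vertex costs $\log n$ in entropy, while each matched edge earns a fixed amount of log-likelihood. Ding and Du showed that the transition occurs when the \emph{densest subgraph} pays for its vertices. Their threshold is the number $\lambda_*$ of Theorem~\ref{thm:random}(ii), defined through the following result.

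\begin{proposition}[{\cite{AS16}, in the form stated in \cite{DD23b}}]\label{prop:AS}
There is a continuous increasing bijection $\varrho:[1,\infty)\to[1,\infty)$ such that $m(\G(n,\lambda/n))\to\varrho(\lambda)$ in probability for each fixed $\lambda\ge1$.
\end{proposition}

Below the threshold, \cite{DD23b} bounds a second moment of the likelihood ratio by splitting a self-overlap into connected components and controlling each by the maximal density. It concludes that the posterior law of the matching is spread out. We apply this scheme to a planted packing, and use the spreading of the posterior to prove that packings \emph{exist} in the unplanted model.

Two further steps are needed. First, the degrees of the intersection graph in \cite{DD23b} are at most $\log n$, whereas ours may be almost linear. Lemma~\ref{lem:overlap} shows that the maximal density still governs self-overlaps. (For a use of self-overlaps in graph alignment, see \cite{Vassaux26}.) Second, our bound on the second moment diverges once $\Delta$ is about $\sqrt n$. We use it only to exclude large components of common edges, and remove the small ones afterwards.

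Several other tools are borrowed. Canceling the contribution of isolated edges by controlling the edge count is from \cite{Riordan00}. The planting inequality is from \cite{AC08}, and resampling from the posterior to shrink an intersection is from \cite{MNSZ22}. Lemma~\ref{lem:sprinkle} is the minimal fragment argument of Park and Pham \cite{PP24}. Treating a first round of such an argument more carefully than the later ones is in the spirit of \cite{KNP21,Zhukovskii25}.

\subsection{Notations}

Limits are taken as $n\to\infty$, and $n$ is always assumed to be large.

$\bullet$ \emph{Hypergraphs.} We identify a $k$-graph $T$ with its edge set, so $|T|$ counts edges. We write $V(T)$ for the union of its edges and $v(T)=|V(T)|$. Components are taken on $V(T)$. A \emph{neighbor} of a $(k-1)$-set is a vertex that completes it to an edge.

$\bullet$ \emph{The quantities $N,h,\beta,u$.} We put $N=\binom nk$, $h=|H|$, $\beta=h/N$ and $u=p/(1-p)=\ee^\theta-1$. A \emph{$\zeta$-random subset} keeps each element independently with probability $\zeta$.

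$\bullet$ \emph{The functions $\nu$ and $t$.} The letter $S$ denotes a uniformly random copy of $H$, and $\nu(T)=\Pb[T\subset S]$. Let $t(T)$ be the probability that a uniformly random map $V(T)\to[n]$ is injective and sends every edge of $T$ to an edge of $H$. We have $\sum_{i<v}\log(1-i/n)\ge n\int_0^{v/n}\log(1-y)\,\mathrm dy\ge-v^2/n$ for $v\le n$. Hence, if $T$ has components $T_1,T_2,\dots$, then
\begin{equation}\label{eq:nu}
\nu(T)\le \ee^{v(T)^2/n}\prod_it(T_i)\le\prod_i\ee^{v(T_i)}t(T_i)\,.
\end{equation}

$\bullet$ \emph{Chernoff bound.} If $X$ is binomial and $\E X\le\mu\le x$, then
\begin{equation}\label{eq:chernoff}
\Pb[X\ge x]\le \ee^{x-\mu}(\mu/x)^x\le(\ee\mu/x)^x\,.
\end{equation}

\section{Possibility for packing}\label{sec:possibility}

In this section we prove Theorem~\ref{thm:fixed}. Take a random graph $W$ slightly denser than required, and an independent copy $S$ of $H$. Then $W\setminus S$ has $S$ as a planted packing. Draw $S'$ from the posterior law of $S$ given $W\setminus S$. All edges common to $W$ and $S'$ lie in $S\cap S'$, and we show that under \eqref{eq:criterion} they form small components. Small subgraphs of $W$ are sparse, and a given sparse graph is unlikely to lie in $S$. So, as $S$ varies, these sets of common edges are well spread over $W$. Deleting a small random fraction of $W$ then erases one of them, or nearly all of one.

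The first half of this argument works for all $k$, under the following assumptions.

\begin{DEF}\label{def:admissible}
Fix $k\ge2$, $j\ge1$ and $\varepsilon\in(0,1)$. A sequence of pairs $(H,p)$, with $H$ a $k$-graph on $[n]$, is \emph{$\varepsilon$-admissible} with parameters $\Delta,m,D,d\ge1$ if \eqref{eq:growth} and \eqref{eq:criterion} hold and
\begin{enumerate}[(i)]
\item $H$ has maximal degree at most $\Delta$, and $m(H)\le m$;
\item every pair of vertices lies in at most $\Delta_2=o(m)$ edges;
\item every $(k-1)$-set has at most $n/d$ neighbors;
\item any $j$ distinct $(k-1)$-sets have at most $D$ common neighbors.
\end{enumerate}
\end{DEF}

The pair in Theorem~\ref{thm:fixed} is $\varepsilon$-admissible, with $\Delta_2=1$. For every admissible pair, \eqref{eq:growth} and \eqref{eq:criterion} give $\theta=o(\log d)$ and $\theta\Delta\le d^{o(1)}$. Together with $u\le\theta\ee^\theta$ and (iii), this yields
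\begin{equation}\label{eq:small}
1+u=\ee^\theta\le d^{o(1)}\,,\qquad u\Delta\le d^{o(1)}\,,\qquad \beta\le\frac{n/d}{n-k+1}\le\frac2d\,.
\end{equation}
There is also room to increase $p$. Put $\theta_1=(1+\varepsilon/2)\theta$ and $p_1=1-\ee^{-\theta_1}$. Then $(H,p_1)$ is $\varepsilon/2$-admissible, and
\begin{equation}\label{eq:xi}
\xi:=1-\frac p{p_1}=\frac{\ee^{-\theta}-\ee^{-\theta_1}}{1-\ee^{-\theta_1}}\ge\frac{\theta_1-\theta}{\theta_1}\,\ee^{-\theta_1}\ge d^{-o(1)}\,.
\end{equation}

The main estimate is the following.

\begin{proposition}\label{prop:main}
Let $(H,p)$ be $\varepsilon$-admissible. There is $0\le K\le nd^{-2+o(1)}+o(1)$ such that the following hold.
\begin{enumerate}[(i)]
\item $\G_k(n,(1-\beta)p)$ packs with $H$ with probability at least $\ee^{-K}$.
\item Let $W\sim\G_k(n,p)$ be independent of $S$, and let $s\ge k$. With probability at least
\[
1-n^{-3}-2n^4\ee^Kd^{-\varepsilon s/(3k)}\,,
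\]
there is a copy $S'$ of $H$ such that $W\cap S'\subset S$ and every component of $W\cap S'$ has at most $s$ vertices.
\end{enumerate}
\end{proposition}

The second half of the argument uses two lemmas, whose proofs are in the appendix. Call a set $T$ of edges \emph{$\kappa$-thin} if $\nu(F)\le\kappa^{-|F|}$ for every $F\subset T$.

\begin{lemma}\label{lem:sparse}
Suppose $d\to\infty$ and $p\le d^{1+o(1)}/n$. With probability at least $1-n^{-3}$, every set $U$ of at most $nd^{-5/4}$ vertices spans at most $36|U|$ edges of $\G(n,p)$.
\end{lemma}

\begin{lemma}\label{lem:sprinkle}
Let $\Tc$ be a family of $\kappa$-thin sets, each of size at most $\ell$. Let $X_1,\dots,X_M$ be independent samples of $\G_k(n,\zeta)$, where $\zeta\kappa\ge16$. Then
\[
\Pb\Big[\exists\,T\in\Tc:\ \Big|T\setminus\bigcup_iX_i\Big|\le2^{-M}\ell\Big]\ge\Pb[\exists\,T\in\Tc:\ T\subset S]-4(\zeta\kappa)^{-1/2}\,.
\]
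\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fixed} assuming Proposition~\ref{prop:main}]
Let $W\sim\G(n,p_1)$ and $\Lambda=\lceil150/\varepsilon\rceil$. Apply Proposition~\ref{prop:main}(ii) to $(H,p_1)$ with
\[
s=\Lambda\ \text{ if }d\ge n^{2/3}\,,\qquad s=nd^{-5/4}\ \text{ if }d<n^{2/3}\,.
\]
In the first case $K=o(1)$. In the second case $s\ge n^{1/6}$ and $K=o(s)$. In both cases $2n^4\ee^Kd^{-\varepsilon s/12}\le n^{-3}$.

Moreover, with probability at least $1-n^{-3}$, every set $U$ of at most $s$ vertices spans at most $\Lambda|U|$ edges of $W$. This is trivial in the first case. In the second it follows from Lemma~\ref{lem:sparse}, because $p_1\le\theta_1\le d^{o(1)}/\Delta=d^{1+o(1)}/n$.

Suppose both events occur, and let $T=W\cap S'$. Then $|T|\le\Lambda n$. Let $F\subset T$ have components $F_i$ with $v_i$ vertices. We have $2\le v_i\le s$, so $|F_i|\le2\Lambda(v_i-1)$. Embedding a spanning tree of $F_i$ shows that $t(F_i)\le d^{-(v_i-1)}$. By \eqref{eq:nu},
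\[
\nu(F)\le(\ee^2/d)^{\sum_i(v_i-1)}\le\kappa^{-|F|}\,,\qquad\text{where }\kappa=d^{1/(3\Lambda)}\,.
\]
So $T$ is $\kappa$-thin.

Let $\Tc(W)$ consist of those intersections of $W$ with a copy of $H$ that are $\kappa$-thin and have size at most $\Lambda n$. We have shown that $S$ contains a member of $\Tc(W)$ with probability at least $1-3n^{-3}$. By Markov's inequality, with probability at least $1-6n^{-3}$ the graph $W$ satisfies
\[
\Pb[\exists\,T\in\Tc(W):\ T\subset S\mid W]\ge1/2\,.
\]
Fix such a $W$. The copy $S$ is still uniform, since it is independent of $W$.

Put $M=\lfloor\kappa^{1/4}\rfloor$ and $\zeta=\xi/M^2$. By \eqref{eq:xi}, $\zeta\kappa\to\infty$. Take $M$ independent batches, each of $M$ independent samples of $\G(n,\zeta)$, and let $X$ be the union of all $M^2$ samples. By Lemma~\ref{lem:sprinkle}, each batch has probability at least $1/3$ of covering all but $2^{-M}\Lambda n$ edges of some member of $\Tc(W)$. Hence, with overall probability at least $1-6n^{-3}-(2/3)^M$, some copy of $H$ shares at most $2^{-M}\Lambda n$ edges with $W\setminus X$.

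Finally, $W\setminus X\sim\G(n,p')$ with $p'=p_1(1-\zeta)^{M^2}\ge p_1(1-\xi)=p$. By monotonicity the theorem holds with $c=1/(15\Lambda)$.
\end{proof}

In the rest of this section $(H,p)$ is $\varepsilon$-admissible.

\subsection{Self-overlaps and the densest subgraph}

For $U\subset[n]$ and a map $\phi:U\to[n]$, let $J_\phi=\{e\in H[U]:\phi(e)\in H\}$. The next lemma says that every $m$ edges of $J_\phi$ confine the image of one vertex to about $D$ possibilities. This is where the densest subgraph enters.

\begin{lemma}\label{lem:overlap}
Uniformly over $U\subset[n]$, a uniformly random map $\phi:U\to[n]$ satisfies
\[
\E\Big[\one_{\{\phi\text{ is injective}\}}\,(n/D)^{|J_\phi|/m}\Big]\le d^{o(1)\cdot|U|}\,.
\]
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/4)$, and put $v=|U|$ and $z=\lceil\eta^km/2\rceil$. For disjoint $R,Y\subset U$, let $\mathcal A(R,Y)$ be the event that $\phi$ is injective on $R$ and every $y\in Y$ lies in at least $z$ edges $e\in J_\phi$ with $e\setminus\{y\}\subset R$. We claim that every injective $\phi$ belongs to some $\mathcal A(R,Y)$ with
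\begin{equation}\label{eq:pin}
|J_\phi|\le m|Y|+3\eta mv\,.
\end{equation}

Fix an injective $\phi$, and let $U^+$ be the set of vertices of degree at least $\eta m$ in $J_\phi$. At most $m|U^+|$ edges lie inside $U^+$, so $|J_\phi|\le m|U^+|+\eta mv$. Let $R$ be an $\eta$-random subset of $U$. For $y\in U^+$, let $Z_y$ count the edges $e\in J_\phi$ with $y\in e$ and $e\setminus\{y\}\subset R$. Then $\E Z_y\ge\eta^km$. Each edge through $y$ shares a second vertex with at most $(k-1)\Delta_2$ edges through $y$, itself included. Therefore $\operatorname{Var}Z_y\le(k-1)\Delta_2\,\E Z_y$.

Since $\Delta_2=o(m)$, Chebyshev's inequality gives $\Pb[y\notin R,\ Z_y\ge z]\ge1-2\eta$. So for some $R$, the set $Y=\{y\in U^+\setminus R:Z_y\ge z\}$ has size at least $(1-2\eta)|U^+|\ge|U^+|-2\eta v$. This proves the claim.

Now fix $R$ and $Y$, let $\phi$ be random, and condition on an injective restriction $\phi|_R$. For $y\in Y$, consider the sets $\phi(e\setminus\{y\})$ with $y\in e\in H$ and $e\setminus\{y\}\subset R$. They are distinct and there are at most $\Delta$ of them. On $\mathcal A(R,Y)$, the vertex $\phi(y)$ is a neighbor of at least $z$ of them. By Definition~\ref{def:admissible}(iv) and double counting, the number of such vertices is at most
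\[
D\Delta^j\Big/\binom zj\le DB\,,\qquad\text{where }B=\max\{1,(j\Delta/z)^j\}\le d^{o(1)}\,.
\]
The values $\phi(y)$ are independent, so $\Pb[\mathcal A(R,Y)]\le(BD/n)^{|Y|}$. There are $3^v$ pairs $(R,Y)$. By \eqref{eq:pin}, the expectation in the lemma is at most
\[
\sum_{R,Y}(BD/n)^{|Y|}(n/D)^{|Y|+3\eta v}\le\big(3B(n/D)^{3\eta}\big)^v\,.
\]
Since $\log(n/D)=O(\log d)$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

Define $\tilde u$ by $1+\tilde u=(1+u)(1+u\beta)$. By \eqref{eq:small}, $\tilde u=(1+o(1))u$ and $\log(1+\tilde u)\le\theta+u\beta=(1+o(1))\theta$. Hence
\begin{equation}\label{eq:utilde}
1+\tilde u\le d^{o(1)}\,,\qquad \tilde u\Delta\le d^{o(1)}\,,\qquad 1+\tilde u\le(n/D)^{(1-\varepsilon/2)/m}\,.
\end{equation}
Let $\mathcal C$ be the family of connected $T\subset H$ with at least two edges, and let $w(T)=\tilde u^{|T|}\,t(T)\,\ee^{2v(T)}$.

\begin{lemma}\label{lem:clusters}
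We have
\[
\sum_{T\in\mathcal C}w(T)\le nd^{-2+o(1)}\,,\qquad\text{and}\qquad\sum_{T\in\mathcal C:\,v(T)>s}w(T)\le2nd^{-\varepsilon s/(3k)}\quad\text{for all }s\ge k\,.
\]
\end{lemma}

\begin{proof}
Call $\tau\subset H$ a \emph{skeleton} of length $\ell$ if its edges can be listed as $e_1,\dots,e_\ell$ so that each $e_i$ with $i\ge2$ meets $e_1\cup\dots\cup e_{i-1}$ without being contained in it. Every $T\in\mathcal C$ contains a skeleton $\tau$ with $V(\tau)=V(T)$, whose length is at least $\max\{2,v(T)/k\}$.

A skeleton is a connected set in the line graph of $H$, which has maximal degree at most $k\Delta$. By the standard bound on connected sets, there are at most $h(\ee k\Delta)^{\ell-1}\le n(\ee k\Delta)^\ell$ skeletons of length $\ell$.

Fix one of them, and let $\phi:V(\tau)\to[n]$ be uniform. Reveal $\phi$ one vertex at a time, in order of first appearance. The last vertices of $e_1,\dots,e_\ell$ are distinct, so Definition~\ref{def:admissible}(iii) gives $\Pb[\tau\subset J_\phi]\le d^{-\ell}$. By the binomial theorem,
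\[
\sum_{\tau\subset T\subset H[V(\tau)]}\tilde u^{|T|}t(T)\le\tilde u^\ell I_\tau\,,\qquad\text{where }I_\tau=\E\Big[\one_{\{\phi\text{ is injective},\ \tau\subset J_\phi\}}(1+\tilde u)^{|J_\phi|}\Big]\,.
\]
We bound $I_\tau$ in two ways. By \eqref{eq:utilde}, H\"older's inequality and Lemma~\ref{lem:overlap},
\[
I_\tau\le\Pb[\tau\subset J_\phi]^{\varepsilon/2}\,\E\Big[\one_{\{\phi\text{ is injective}\}}(n/D)^{|J_\phi|/m}\Big]^{1-\varepsilon/2}\le d^{-(\varepsilon/2-o(1))\ell}\,,
\]
uniformly in $\tau$ and $\ell$. For bounded $\ell$, the size of $J_\phi$ is bounded, and so $I_\tau\le d^{-\ell+o(1)}$.

Let $\Sigma_\ell$ be the total weight of those $T\in\mathcal C$ having a spanning skeleton of length $\ell$. Then
\[
\Sigma_\ell\le n\,(\ee^{2k+1}k\Delta\tilde u)^\ell\max_\tau I_\tau\,.
\]
Thus $\Sigma_\ell\le nd^{-\varepsilon\ell/3}$ for all $\ell$, and $\Sigma_\ell\le nd^{-\ell+o(1)}$ for $\ell\le9/\varepsilon$. Summing over $\ell\ge2$ gives the first assertion, and summing over $\ell>s/k$ gives the second.
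\end{proof}

\subsection{Proof of Proposition~\ref{prop:main} via the second moment}

Let $\Ps$ be the law of $\G_k(n,p_0)$, where $p_0=(1-\beta)p$. For a copy $A$ of $H$, let $\Qs_A$ be the law of $W\setminus A$, where $W\sim\G_k(n,p)$. The density $p_0$ is chosen so that $\Ps$ and $\Qs_A$ have the same expected number of edges. Put
\[
L_A=\frac{\mathrm d\Qs_A}{\mathrm d\Ps}\,,\qquad L=\E_SL_S\,,\qquad\mu=\tilde u\beta h\,.
\]
Then $L$ is the density of $W\setminus S$ with respect to $\Ps$, and $L(G)>0$ exactly when $G$ packs with $H$.

\begin{lemma}\label{lem:pair}
For any two copies $A,A'$ of $H$,
\[
\E_\Ps[L_AL_{A'}]\le(1+\tilde u)^{|A\cap A'|}\exp\big(-\mu+nd^{-2+o(1)}\big)\,.
\]
\end{lemma}

\begin{proof}
The expectation is a product over the $N$ possible edges. An edge with probabilities $a,a'\in\{0,p\}$ under $\Qs_A,\Qs_{A'}$ contributes
\[
\frac{aa'}{p_0}+\frac{(1-a)(1-a')}{1-p_0}=1+\frac{(a-p_0)(a'-p_0)}{p_0(1-p_0)}\,.
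\]
Note that $1-p_0=(1-p)(1+u\beta)$. So the factor is $(1+u)/(1+u\beta)$ for an edge in both copies, $1/(1+u\beta)$ for an edge in exactly one, and at most $1+u\beta^2/(1-\beta)$ otherwise. There are $2h-2|A\cap A'|$ edges of the second kind, and at most $(1-\beta)N$ of the third. The product is therefore at most
\[
(1+\tilde u)^{|A\cap A'|}(1+u\beta)^{-2h}\ee^{u\beta h}\le(1+\tilde u)^{|A\cap A'|}\exp\big(-u\beta h+u^2\beta^2h\big)\,.
\]
The last exponent equals $-\mu+u(1+2u)\beta^2h$. We conclude by \eqref{eq:small} and $h\le n\Delta$.
\end{proof}

The factor $\ee^{-\mu}$ cancels the contribution of isolated edges in the next lemma. Let $\Bc_s$ be the family of $k$-graphs having a component with more than $s$ vertices.

\begin{lemma}\label{lem:expansion}
There is $K_0\le nd^{-2+o(1)}+o(1)$ such that, for all $s\ge k$,
\[
\sum_{T\subset H}\tilde u^{|T|}\nu(T)\le\ee^{\mu+K_0}\,,\qquad\sum_{T\subset H,\ T\in\Bc_s}\tilde u^{|T|}\nu(T)\le2nd^{-\varepsilon s/(3k)}\,\ee^{\mu+K_0}\,.
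\]
\end{lemma}

\begin{proof}
Suppose $T$ consists of $x$ isolated edges and of components $T_i\in\mathcal C$ covering $y$ vertices in total. Then $v(T)=kx+y\le n$, so $v(T)^2/n\le k^2x^2/n+2y$. A single edge has $t=k!\,h/n^k\le\beta$. By \eqref{eq:nu},
\[
\tilde u^{|T|}\nu(T)\le(\tilde u\beta)^x\,\ee^{k^2x^2/n}\prod_iw(T_i)\,.
\]
Summing over all $T$, and ignoring the requirement that components be disjoint, we bound the first sum by
\begin{equation}\label{eq:expansion}
\Big(\sum_{x\le n/k}\frac{\mu^x}{x!}\,\ee^{k^2x^2/n}\Big)\exp\Big(\sum_{T\in\mathcal C}w(T)\Big)\,.
\end{equation}
For the second sum we first choose a component with more than $s$ vertices, which necessarily lies in $\mathcal C$. This multiplies \eqref{eq:expansion} by $\sum_{T\in\mathcal C:\,v(T)>s}w(T)$.

In view of Lemma~\ref{lem:clusters}, it remains to bound the sum over $x$. Let $x_0=\ee^{k+2}\mu+n^{1/4}$. For $x_0<x\le n/k$, the summand is at most $(\ee^{k+1}\mu/x)^x\le\ee^{-x}$. So the sum is at most
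\[
\ee^{\mu+k^2x_0^2/n}+2\ee^{-x_0}\le\exp\big(\mu+O(\mu^2/n)+o(1)\big)\,.
\]
Finally, $\mu\le2n\tilde u\Delta/d$, so $\mu^2/n\le nd^{-2+o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $K\ge0$ bound the sum of $K_0$ and the error term of Lemma~\ref{lem:pair}. Let $A,A'$ be independent uniform copies of $H$. For any family $\Bc$ of $k$-graphs that is invariant under relabeling, symmetry gives
\begin{equation}\label{eq:symmetry}
\E\sum_{T\subset A\cap A',\ T\in\Bc}\tilde u^{|T|}=\sum_{T\subset H,\ T\in\Bc}\tilde u^{|T|}\nu(T)\,.
\end{equation}
If $\Bc$ consists of all $k$-graphs, the left side is $\E(1+\tilde u)^{|A\cap A'|}$. Lemmas~\ref{lem:pair} and \ref{lem:expansion} then give $\E_\Ps L^2\le\ee^K$. Since $\E_\Ps L=1$, the Cauchy--Schwarz inequality yields $\Ps[L>0]\ge\ee^{-K}$. This is (i).

For (ii), let $G=W\setminus S$. Using fresh randomness, draw $S'$ from the conditional law of $S$ given $G$. Then $S'\cap G=\emptyset$, so $W\cap S'\subset S$. Given $S$, the sets $W\cap S$ and $G$ are independent. Hence, given $(S,G,S')$, the set $W\cap S'$ is a $p$-random subset of $S\cap S'$.

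The family $\Bc_s$ is closed under adding edges, and $p\le\tilde p:=\tilde u/(1+\tilde u)$. Comparing with a $\tilde p$-random subset, we get
\begin{equation}\label{eq:thinning}
\Pb[W\cap S'\in\Bc_s\mid S,G,S']\le(1+\tilde u)^{-|S\cap S'|}\sum_{T\subset S\cap S',\ T\in\Bc_s}\tilde u^{|T|}\,.
\end{equation}
By Bayes' rule, the triple $(S,G,S')$ has density $L_A(G)L_{A'}(G)/L(G)$ with respect to the law of independent $A$, $G\sim\Ps$ and $A'$. In addition,
\[
\Pb[L(W\setminus S)<n^{-3}]=\E_\Ps\big[L\one_{\{L<n^{-3}\}}\big]\le n^{-3}\,.
\]
On the complementary event we bound $1/L$ by $n^3$. With \eqref{eq:thinning}, this gives
\[
\Pb[W\cap S'\in\Bc_s]\le n^{-3}+n^3\,\E\Big[\frac{\E_\Ps[L_AL_{A'}]}{(1+\tilde u)^{|A\cap A'|}}\sum_{T\subset A\cap A',\ T\in\Bc_s}\tilde u^{|T|}\Big]\,.
\]
By Lemma~\ref{lem:pair}, \eqref{eq:symmetry} and Lemma~\ref{lem:expansion}, the last term is at most $2n^4\ee^Kd^{-\varepsilon s/(3k)}$.
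\end{proof}

\section{Sharp thresholds for packing}\label{sec:sharp}

We now match the results of Section~\ref{sec:possibility} with first moment bounds. The obstruction is always a subgraph of $H$ with too many edges for its number of copies.

\subsection{Impossibility and proof of Corollary~\ref{cor:sharp}}

Let $H$ be fixed and let $U$ attain the maximum in $m(H)$. There are at most $n^{|U|}$ copies of $H[U]$, so
\begin{equation}\label{eq:first}
\Pb[\G_k(n,p)\text{ and }H\text{ pack}]\le\big(n\,\ee^{-\theta m(H)}\big)^{|U|}\,.
\end{equation}
In the same way,
\begin{equation}\label{eq:independent}
\Pb[\G(n,p)\text{ has an independent set of size }\Delta+1]\le\Big(\frac{\ee n}\Delta\,\ee^{-\theta\Delta/2}\Big)^{\Delta+1}\,.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The negative statements follow from \eqref{eq:independent} and \eqref{eq:first}. For the positive statement in (i), apply Theorem~\ref{thm:fixed} with $j=1$, $D=\Delta$, $m=\Delta/2$, and $\varepsilon/2$ in place of $\varepsilon$.

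In (ii), take $m=m(H)$ and $D=n^{o(1)}$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, a $K_{j,D+1}$-free graph on $x$ vertices has $O(D^{1/j}x^{2-1/j})$ edges. So $m\le n^{1-1/j+o(1)}$ and $d\ge n^{1/j-o(1)}$. Hence \eqref{eq:growth} holds, and Theorem~\ref{thm:fixed} applies with $\varepsilon/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

The following routine lemma, proved in the appendix, shows that the sparser of the two random $k$-graphs is admissible. Let $j=2$ if $k=2$, and $j=1$ if $k\ge3$.

\begin{lemma}\label{lem:typical}
Fix $\eta>0$. Suppose $\lambda:=qn^{k-1}/k!\to\infty$ and $q^2\le k!\,n^{1-k}\log n$. With probability $1-o(1)$, $H\sim\G_k(n,q)$ has the following properties:
\begin{enumerate}[(a)]
\item $m(H)\le(1+\eta)\lambda$, and the maximal degree is at most $\lambda\log n$;
\item every pair of vertices lies in at most $5+\lambda n^{-1/2}$ edges;
\item any $j$ distinct $(k-1)$-sets have at most $(\log n)^2$ common neighbors.
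\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:random}(i)]
Here $\theta=o(\log n)$. Above the threshold $qN\to\infty$, so with probability $1-o(1)$ we have $\theta\, m(H)\ge\theta|H|/n\ge(1+\varepsilon/2)\log n$. Then \eqref{eq:first} applies.

Below the threshold, we may assume by monotonicity that $q\theta=(1-\varepsilon)k!\,n^{1-k}\log n$. Indeed, we first raise $q$, and if it reaches $p$ we raise both together; in the latter case $p\to0$. Now $q^2\le q\theta$ and $\lambda=(1-\varepsilon)(\log n)/\theta\to\infty$. Condition on any $H$ satisfying Lemma~\ref{lem:typical} with $\eta=\varepsilon/2$, and put
\[
m=(1+\varepsilon/2)\lambda\,,\qquad\Delta=\lambda\log n\,,\qquad D=(\log n)^2\,.
\]
Then $\theta m\le(1-\varepsilon/3)\log(n/D)$.

If $k=2$, then $d=n/\Delta\ge n^{1/2-o(1)}$, and Theorem~\ref{thm:fixed} gives a packing with probability $1-o(1)$.

If $k\ge3$, then $(H,p)$ is $\varepsilon/3$-admissible with $d=n/D$. Define $p_1$ and $\xi$ as in \eqref{eq:xi}, with $\varepsilon/3$ in place of $\varepsilon$, and apply Proposition~\ref{prop:main}(i) to $(H,p_1)$. Here $K=o(1)$. Also $\beta\le2/d\le\xi$, so $(1-\beta)p_1\ge p$. Thus $G$ packs with $H$ with probability $1-o(1)$.
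\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}(ii)]
Here $\theta=(\alpha+o(1))\log n$. For $\lambda>\lambda_*$, use Proposition~\ref{prop:AS} and \eqref{eq:first}.

For $\lambda<\lambda_*$, we may assume $\lambda\ge1$. Choose $\alpha'\in(\alpha,1/\varrho(\lambda))$ and an integer $v_0$ with $\alpha'\varrho(\lambda)v_0<v_0-1$. Note that $\alpha'<1$. By Proposition~\ref{prop:AS} and first moment bounds, the following hold with probability $1-o(1)$:
\begin{itemize}
\item $m(H)\le\varrho(\lambda)+o(1)$, and the maximal degree of $H$ is at most $\log n$;
\item every connected $F\subset H$ with $v(F)<v_0$ is either a tree, or has $|F|=v(F)$ and at most $\log n$ embeddings into $H$.
\end{itemize}
Fix such an $H$. We claim that $\ee^{v(F)}t(F)\le n^{-\alpha'|F|}$ for all connected $F\subset H$. For trees and for $v(F)\ge v_0$, this follows from $t(F)\le((\log n)/n)^{v(F)-1}$. For the other $F$, it follows from $t(F)\le n^{-v(F)}\log n$.

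By \eqref{eq:nu}, every copy of $H$ is $n^{\alpha'}$-thin. Apply Lemma~\ref{lem:sprinkle} to the family of all copies, with $\ell=n^2$, $M=\lceil3\log_2n\rceil$ and $\zeta=(1-p)/M$. With probability $1-o(1)$, the random graph $\bigcup_iX_i$ contains a copy of $H$. Its edge probability is at most $1-p$, so the same conclusion holds for the complement of $G$.
\end{proof}

\section{Equitable coloring}\label{sec:equitable}

In this section we prove Theorem~\ref{thm:equitable}. When $np$ exceeds a power of $\log n$, we pack $G$ with each union of cliques separately. For smaller $np$, Theorem~\ref{thm:fixed} leaves a few common edges. We then apply it to a slightly denser graph, made of two crossing families of cliques. The second family lets us absorb the defects and adjust the class sizes.

Put $s_*=2\log(np)/\theta$. The assumptions imply
\begin{equation}\label{eq:sstar}
s_*\to\infty\,,\qquad\log(n/s_*)=(1+o(1))\log(np)\,.
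\end{equation}
To see this, use $p\le\theta\le2p$ when $p\le1/2$, and $\log2\le\theta=o(\log n)$ otherwise.

Fix $\eta\in(0,1/10)$. By \eqref{eq:independent} with $\Delta=\lceil(1+\eta)s_*\rceil$, we have $\chi(G)\ge(1-2\eta)n/s_*$ with probability $1-o(1)$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\Pb\big[\chi^*_=(G)\le(1+5\eta)n/s_*\big]=1-o(1)\,.
\end{equation}
Let $C=C(\eta)$ be as in Corollary~\ref{cor:sharp}. Passing to subsequences, we may treat the next two cases separately.

\subsection{The case \texorpdfstring{$np\ge(\log n)^{C+2}$}{of large degree}}

Let $\Delta=\lfloor(1-\eta)s_*\rfloor$. Then $n/\Delta\ge np/(2\log n)\ge(\log n)^C$, and $\theta\Delta\le(2-\eta)\log(n/\Delta)$ by \eqref{eq:sstar}. For $n/\Delta\le r\le n$, let $H_r$ consist of $r$ disjoint cliques of sizes $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$ covering $[n]$. Its maximal degree is at most $\Delta$.

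By Corollary~\ref{cor:sharp}(i), $G$ fails to pack with $H_r$ with probability at most $2n^{-2}$. This is uniform in $r$, since the corollary applies to every sequence $r=r(n)$. Values $r>n$ are trivial, so a union bound proves \eqref{eq:goal}.

\subsection{The case \texorpdfstring{$np<(\log n)^{C+2}$}{of small degree}}

Let $r_{\max}=(\log n)^{C+3}$ and $a_0=\lceil(1+3\eta)n/s_*\rceil$.

\begin{proposition}\label{prop:absorb}
Let $a=a(n)$ be an integer with $a_0\le a=O(a_0)$. With probability $1-o(1)$, $G$ has an equitable $r$-coloring for every integer $r\le r_{\max}$ in
\begin{equation}\label{eq:intervals}
\bigcup_{g=1}^\infty\big[(1+\eta/2)ga,\ (1+\eta)ga\big]\,.
\end{equation}
\end{proposition}

\begin{proof}[Proof of \eqref{eq:goal} assuming Proposition~\ref{prop:absorb}]
By the Hajnal--Szemer\'edi theorem \cite{HS70}, a graph of maximal degree less than $r$ has an equitable $r$-coloring. By \eqref{eq:chernoff}, this covers all $r>r_{\max}$ with probability $1-o(1)$.

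Consecutive intervals in \eqref{eq:intervals} overlap once $g\ge1+2/\eta$. So the choice $a=a_0$ covers all $r\in[4a_0/\eta,r_{\max}]$. The remaining range $[(1+\eta/2)a_0,4a_0/\eta]$ is covered by the intervals with $g=1$ and $a=\lceil(1+\eta/4)^ia_0\rceil$, for boundedly many $i\ge0$. Since $(1+\eta/2)(1+3\eta)<1+5\eta$, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
Partition $[n]$ into sets $A_1,\dots,A_a$ of sizes $\lfloor n/a\rfloor$ or $\lceil n/a\rceil$. Let $b=\lceil\eta a\rceil$, and choose disjoint sets $B_1,\dots,B_b$ with $|A_i\cap B_l|=\lfloor n/a^2\rfloor$ for all $i,l$. Let $H$ be the union of the cliques on all the $A_i$ and all the $B_l$. Its maximal degree is at most $\Delta=2n/a$.

To bound $m(H)$, let $B=\bigcup_lB_l$, and note that $|A_i\cap B|\le2\eta n/a$. Charge each edge between $B$ and its complement to its endpoint outside $B$, and split every other edge equally between its endpoints. A vertex of $A_i\cap B_l$ receives at most $(|B_l|+|A_i\cap B|)/2$. A vertex of $A_i\setminus B$ receives at most $(|A_i|-1+|A_i\cap B|)/2$. Hence
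\[
m(H)\le m:=(1+2\eta)\frac n{2a}\,,\qquad\theta m\le\frac{1+2\eta}{1+3\eta}\log(np)\,.
\]
Here $d=n/\Delta=a/2$, and $np=d^{1+o(1)}$ by \eqref{eq:sstar}. So Theorem~\ref{thm:fixed} applies with $j=1$, $D=\Delta$ and $\varepsilon=\eta/2$. With probability $1-o(1)$, we can relabel $H$ so that it shares at most $n\exp(-d^c)$ edges with $G$. Let $U$ consist of one endpoint of each shared edge. Then all the sets $A_i\setminus U$ and $B_l\setminus U$ are independent in $G$.

We may assume that $G$ has two more typical properties. First, the conclusion of Lemma~\ref{lem:sparse} holds, so $G[U]$ is $72$-degenerate and hence $73$-colorable. Second, $\sum_x\deg_G(x)^2\le n(np)^3$, by Markov's inequality. Let $\overline U$ consist of $U$ and its neighbors in $G$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Ubar}
|\overline U|\le|U|+\sqrt{|U|\,n(np)^3}=o(n/a^2)\,.
\end{equation}

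The rest of the proof is deterministic, and its error terms are uniform in $r$. Write $r=ga+f$ with $\eta ga/2\le f\le\eta ga$. Then $\eta r/4\le f\le gb$. Prescribe a size $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$ for each color, so that the sizes sum to $n$. Assign $g$ colors to each $A_i$. Call the other colors \emph{extra}, and index them by $y\in[f]$.

Cutting each of the $73$ color classes of $G[U]$ into $\lfloor f/73\rfloor$ nearly equal pieces, we partition $U$ into independent sets $U_1,\dots,U_f$, some possibly empty, with
\[
|U_y|\le146|U|/f+1=o(n/r)\,.
\]
Next, split each set $(A_i\cap B_l)\setminus\overline U$ into $g$ nearly equal parts. Since $f\le gb$, we can give each extra color $y$ its own parts $C_{iy}\subset A_i$, $i\in[a]$, all contained in a single $B_l$. Then $U_y\cup\bigcup_iC_{iy}$ is independent in $G$. By \eqref{eq:Ubar} and $r\le r_{\max}$,
\begin{equation}\label{eq:cells}
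|C_{iy}|=(1+o(1))\frac n{ga^2}\ge\big(1+\eta/2-o(1)\big)\frac n{ar}\,.
\end{equation}

Let $\sigma_i$ be $|A_i\setminus U|$ minus the total prescribed size of the $g$ colors of $A_i$. Let $\delta_y$ be the prescribed size of the extra color $y$ minus $|U_y|$. These integers satisfy $\sum_i\sigma_i=\sum_y\delta_y$, and
\[
\sigma_i=\frac na-\frac{gn}r+O(|U|+g)=(1+o(1))\frac{nf}{ar}\,,\qquad\delta_y=(1+o(1))\frac nr\,.
\]
The matrix with entries $\sigma_i\delta_y/\sum_{i'}\sigma_{i'}=(1+o(1))n/(ar)$ has row sums $\sigma_i$ and column sums $\delta_y$. By the integrality theorem for flows, its entries can be rounded up or down to integers $x_{iy}$ with the same row and column sums. Since $n/(ar)\to\infty$, \eqref{eq:cells} gives $0\le x_{iy}\le|C_{iy}|$.

Give the extra color $y$ to $U_y$ and to $x_{iy}$ vertices of each $C_{iy}$. This class is independent and has its prescribed size. What remains of $A_i$ is independent, and its size is the total prescribed for the $g$ colors of $A_i$. Dividing it among these colors completes an equitable $r$-coloring.
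\end{proof}

\appendix
\section{Complementary proofs}

\subsection{Proof of Lemma~\ref{lem:sparse}}

Let $1\le x\le nd^{-5/4}$. Then $d\le(n/x)^{4/5}$, so $px\le d^{1+o(1)}x/n\le(x/n)^{1/6}$. By \eqref{eq:chernoff}, the probability that some set of $x$ vertices spans at least $36x$ edges is at most
\[
\Big(\frac{\ee n}x\Big)^x\Big(\frac{\ee px}{72}\Big)^{36x}\le\big(\ee(x/n)^5\big)^x\le(x/n)^{4x}\le n^{-4}\,.
\]
The last two steps use that $x\le n/\ee$ and that $(x/n)^x$ decreases on $[1,n/\ee]$. Summing over $x$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:sprinkle}}

We follow \cite{PP24}. Take $S$ independent of the $X_i$. Put $\ell_i=2^{-i}\ell$, $\Tc_0=\Tc$, and
\[
\Tc_i=\{T\setminus X_i:\ T\in\Tc_{i-1},\ |T\setminus X_i|\le\ell_i\}\,.
\]
All members of these families are $\kappa$-thin. Let $\mathcal F_i$ be the event that $S$ contains a member of $\Tc_{i-1}$ but none of $\Tc_i$. If $S$ contains a member of $\Tc$ and no $\mathcal F_i$ occurs, then $\Tc_M$ is nonempty, which implies the event in the lemma. So it suffices to bound $\sum_i\Pb[\mathcal F_i]$.

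If $\ell_{i-1}<1$, then $\Tc_{i-1}\subset\{\emptyset\}$ and $\mathcal F_i$ cannot occur. Otherwise, condition on $X_1,\dots,X_{i-1}$. For every $k$-graph $Z$ that contains a member of $\Tc_{i-1}$, fix one such member $T_Z$.

On $\mathcal F_i$, let $F$ be a smallest subset of $S$ of the form $T\setminus X_i$ with $T\in\Tc_{i-1}$. Then $|F|>\ell_i$. The set $Z=X_i\cup F$ contains a member of $\Tc_{i-1}$, and $T_Z\setminus X_i\subset F\subset S$. By minimality, $T_Z\setminus X_i=F$. So $F\subset T_Z$ and $X_i=Z\setminus F$. Since $\Pb[X_i=Z\setminus F]\le\zeta^{-|F|}\Pb[X_i=Z]$, we get
\[
\Pb[\mathcal F_i\mid X_1,\dots,X_{i-1}]\le\sum_Z\Pb[X_i=Z]\sum_{F\subset T_Z,\ |F|>\ell_i}\zeta^{-|F|}\nu(F)\le2^{\ell_{i-1}}(\zeta\kappa)^{-\ell_i}=x^{\ell_{i-1}}\,,
\]
where $x=2(\zeta\kappa)^{-1/2}\le1/2$. The sum over those $i$ with $\ell_{i-1}\ge1$ is at most $x+x^2+x^4+\cdots\le2x$.\qed

\subsection{Proof of Lemma~\ref{lem:typical}}

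A set of $x=yn$ vertices spans a binomial number of edges, with mean at most $\lambda xy^{k-1}\le\lambda xy$. By \eqref{eq:chernoff}, it spans at least $(1+\eta)\lambda x$ edges with probability at most $\exp(-\lambda x\psi(y))$, where
\[
\psi(y)=\log\frac{1+\eta}y-1+\frac y{1+\eta}\,.
\]
The ratio $\psi(y)/\log(\ee/y)$ is continuous and positive on $(0,1]$, and tends to $1$ as $y\to0$. So it is at least some $c_\eta>0$. A union bound gives
\[
\Pb[m(H)>(1+\eta)\lambda]\le\sum_{x=1}^n\Big(\frac x{\ee n}\Big)^{(c_\eta\lambda-1)x}\le n(\ee n)^{1-c_\eta\lambda}=o(1)\,.
\]
Each degree has mean at most $k\lambda$, so it exceeds $\lambda\log n$ with probability at most $(\ee k/\log n)^{\log n}=n^{-\omega(1)}$. This proves (a).

Statement (b) is trivial for $k=2$. For $k\ge3$, the number of edges through a pair has mean at most $k!\,\lambda/n$. It exceeds $5+\lambda n^{-1/2}$ with probability at most $(\ee\,k!\,n^{-1/2})^5=o(n^{-2})$.

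In (c), the number of common neighbors is binomial with mean at most $nq^j=O(\log n)$. It exceeds $(\log n)^2$ with probability $n^{-\omega(1)}$. Union bounds complete the proof.\qed

\end{document}
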